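# How many feedback rounds does it take to select the best users?

Claude

*Autonomous unpublished manuscript*

## Abstract

A controller must identify the $t$ users who hold the largest of $n$ independent values, drawn from a known continuous distribution. In each round, every user feeds back $b$ bits about its own value. Arrow, Pesotchinsky and Sobel posed this problem for $b=1$ and studied threshold questions. Anantharam and Varaiya proved that for $t=1$ arbitrary yes/no questions do no better than thresholds. Here, the minimum expected number of rounds is determined for all $n$, $t$ and $b$, up to an absolute additive constant. Let $L=\max\{4,\frac1b\log_2\min(t,n-t)\}$. First, the best threshold protocol is shown to take $\log_2L+O(1)$ rounds, even if each user has its own thresholds. Next, arbitrary quantizers are allowed, and the optimum is shown to be $\log_2L-\log_2\log_2L+O(1)$. Hence, the optimality of thresholds does not extend to general $t$, and their loss is unbounded. In particular, splitting a sample at its median by yes/no questions takes $\log_2\log_2n-\log_2\log_2\log_2n+O(1)$ rounds.

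## I. INTRODUCTION

Many allocation tasks require the identities of the best users, but not their values. A scheduler gives its $t$ resources to the users with the strongest channels, and a seller gives $t$ identical goods to the buyers who value them most. The usual procedure is to announce a threshold, ask who exceeds it, and adjust it until exactly $t$ users do. Since the users answer simultaneously, the delay is the number of rounds.

In [1], Arrow, Pesotchinsky and Sobel formulated this task for an independent and identically distributed (i.i.d.) sample, and computed optimal sequences of thresholds. A yes/no question, however, may ask whether the value lies in an arbitrary set. In [2], Anantharam and Varaiya showed that this freedom is useless for $t=1$.

The case $t=1$ has also been studied under other feedback models. Reference [3] optimizes the thresholds when the controller only learns whether zero, one, or several users said yes. Reference [4] applies threshold splitting to opportunistic scheduling, and [5] considers multi-level scalar quantizers.

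For large $t$, threshold adjustment resembles interpolation search, whose $\log\log n$ complexity was established in [6], [7]. A doubly logarithmic lower bound is also known for the median problem between two parties [8]. These bounds do not cover $n$ users who may each send an arbitrary function of their value. To our knowledge, two questions have remained open: i) Do thresholds stay optimal for general $t$? ii) How many rounds does the best unrestricted protocol need?

We answer the first question negatively and the second up to an additive constant. Threshold protocols need $\log L+O(1)$ rounds, whereas the optimum is $\log L-\log\log L+O(1)$. The optimum is attained with one quantizer common to all users, which for $b=1$ is the model of [2]. The converse allows user-dependent quantizers, randomization and errors.

The gain comes from the users close to the current threshold. Their answers have little effect on the accuracy of the next threshold. They can therefore send low-order digits of their values instead, which the controller decodes at the end.

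Section II describes the model. Section III contains the theorems and their proofs, and Section IV is the conclusion.

We write $\log$ for the base-2 logarithm. The symbol $|A|$ denotes the Lebesgue measure of a subset of $\mathbb R$, or the cardinality of a set of users. The letter $C$ stands for an absolute constant, which may change between occurrences. All $O(1)$ terms are bounded uniformly in $n$, $t$ and $b$.

## II. SYSTEM MODEL

There are $n$ users with i.i.d. values from a known continuous distribution. The controller seeks the unordered set of the $t$ best, where $1\le t<n$. Finding this set is equivalent to finding its complement. After a monotone change of variable, we may therefore assume that $t\le n/2$, that the values $Y_1,\dots,Y_n$ are uniform on $[0,n]$, and that the $t$ *smallest* are sought. For an integer $b\ge1$, define

$$q=2^b,\qquad L=\max\Big\{4,\frac{\log t}{b}\Big\}. \tag{1}$$

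In round $j$, the controller assigns to user $i$ a measurable quantizer $Q_{i,j}:[0,n]\to\{0,\dots,q-1\}$, which may depend on all earlier messages. The users send $Q_{i,j}(Y_i)$ simultaneously, and the controller sees who sent each message. Randomness independent of the values is allowed. In the lower bounds we condition on it, so that the protocol is deterministic.

In a *threshold protocol*, each quantizer reports the position of the value relative to at most $q-1$ thresholds. A protocol is *zero-error* if it stops with the correct set almost surely. We denote by $\mathcal T_{\rm Opt}$ the infimum of the expected number of rounds over zero-error protocols, and by $\mathcal T_{\rm Th}$ the infimum over zero-error threshold protocols.

Let $N(A)$ be the number of values in $A$, and write $N(\theta)=N([0,\theta])$. Let $\xi$ and $\xi'$ be the $t$th and $(t+1)$th smallest values. Then $N(\theta)=t$ exactly for $\theta\in[\xi,\xi')$. Since $\xi/n\sim{\rm Beta}(t,n-t+1)$ and $(\xi'-\xi)/n\sim{\rm Beta}(1,n)$, we have

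$$\mathbb E\{(\xi-t)^2\}\le2t,\qquad \mathbb E\{\xi'-\xi\}\le1,\qquad \Pr\{\xi'-\xi\le\epsilon\}\le\epsilon. \tag{2}$$

## III. ASYMPTOTIC ANALYSIS

We use two standard estimates, which are proved in the Appendix.

**Lemma 1** *A sum of independent Bernoulli variables with total variance $\sigma^2>0$ takes any given value with probability at most $1/\sqrt{2\sigma^2}$.*

**Lemma 2** *For a fixed measurable set $D\subseteq\mathbb R$ and $1\le h\le t/2$, let*

$$Z(D,h)=\sup_J\big|N(J\cap D)-|J\cap D|\big|,$$

*where $J$ ranges over the subintervals of $[\xi-h,\xi+h]$. Then, for $\lambda>0$,*

$$\Pr\Big\{|\xi-t|>\frac t2\ \text{ or }\ Z(D,h)>\lambda\Big\}\le C\Big(\frac1t+\frac h{\lambda^2}\Big). \tag{3}$$

### A. Threshold protocols

**Theorem 1** *For all $n$, $t$ and $b$,*

$$\mathcal T_{\rm Th}=\log L+O(1). \tag{4}$$

**Proof -** *Necessary Condition -* Let $T$ be the duration of a zero-error threshold protocol, and append empty rounds after it stops. Fix an integer $k\ge6$ such that $r=\lfloor\log L\rfloor-k\ge1$. We show that

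$$\Pr\{T\le r\}\le C2^{-k}. \tag{5}$$

Summing $\Pr\{T>r\}$ over $r$ then gives $\mathbb E\{T\}\ge\log L-O(1)$.

Define

$$\eta_j=2^{-(k+r-j)},\qquad \ell_r=2^k,\qquad \ell_{j-1}=q^2\ell_j^2\eta_j^{-3}\quad(1\le j\le r). \tag{6}$$

Each $\ell_j$ is a power of two, and $\ell_j\ge1/\eta_j$. Solving the recursion gives $\log\ell_0\le2^rb(4k+5)\le\frac12\log t$, so that $\ell_0\le t/2$.

Take nested grids of half-open intervals, with meshes $\ell_0,\dots,\ell_r$ and a common independent shift, uniform on $[0,\ell_0)$. Let $K_j$ be the interval of grid $j$ that contains $\xi$, and let $U_j$ be the set of users with values in $K_j$. Let $p_j\in[0,1)$ be the relative position of the left end of $K_j$ inside $K_{j-1}$. Denote by $\mathcal B$ the event that

- $K_0\subseteq[0,n]$ and $\xi'\in K_r$;
- $\ell_j/2\le|U_j|\le2\ell_j$ for $0\le j\le r$;
- $\eta_j\le p_j\le1-\eta_j$ for $1\le j\le r$.

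Because of the random shift, the condition on $p_j$ fails with probability at most $2\eta_j$, and $\Pr\{\xi'\notin K_r\}\le\mathbb E\{\xi'-\xi\}/\ell_r$. Applying Lemma 2 with $D=\mathbb R$, $h=\ell_j$ and $\lambda=\ell_j/2$ to the remaining conditions, we obtain

$$\Pr\{\mathcal B^C\}\le C2^{-k}. \tag{7}$$

We now track the users whose answers reveal nothing about their position inside $K_j$. Put $S_0=U_0$ and $S_j^-=S_{j-1}\cap U_j$. Let $S_j$ consist of the users in $S_j^-$ who have no round-$j$ threshold in $K_j$. Information is revealed in the following order:

- $\mathcal G_0$ contains the shift, $K_0$, $U_0$ and the values of the users outside $U_0$.
- $\mathcal H_j$ adds to $\mathcal G_{j-1}$ the interval $K_j$, the set $U_j$ and the values of the users outside $U_j$.
- $\mathcal G_j$ adds to $\mathcal H_j$ the values of the users in $S_j^-\setminus S_j$.

Moving the values of $S_j^-$ within $K_j\cap[0,n]$ changes no count in grids $0,\dots,j$. Hence, it changes none of $K_0,\dots,K_j$ and $U_0,\dots,U_j$. By induction on the round, it also leaves unchanged the messages of rounds $1,\dots,j-1$, the thresholds of rounds $1,\dots,j$, and the sets $S_1,\dots,S_j$. Therefore, given $\mathcal H_j$, these values are i.i.d. uniform on $K_j\cap[0,n]$. The same holds for $S_j$ given $\mathcal G_j$, and $\mathcal G_j$ determines the messages of the first $j$ rounds.

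Let $\mathcal E_j\in\mathcal H_j$ be the event that

$$K_0\subseteq[0,n],\qquad |S_{j-1}|\ge\ell_{j-1}/4,\qquad |U_j|\le2\ell_j,\qquad \eta_j\le p_j\le1-\eta_j.$$

Consider an interval $K$ of grid $j$ which is compatible with $\mathcal E_j$. If $K_j=K$ and $\mathcal E_j$ holds, the number of values to the left of $K$ belongs to $\{t-2\ell_j,\dots,t-1\}$. Given $\mathcal G_{j-1}$, this number is a constant plus a binomial variable with variance at least $\eta_j\ell_{j-1}/8$. Lemma 1 and (6) give

$$\Pr\{K_j=K,\ \mathcal E_j\mid\mathcal G_{j-1}\}\le\frac{4\ell_j}{\sqrt{\eta_j\ell_{j-1}}}=\frac{4\eta_j}{q}. \tag{8}$$

Let $\phi(K)$ be the fraction of $S_{j-1}$ having a round-$j$ threshold in $K$, so that $\sum_K\phi(K)\le q$. Define $\delta_j=|S_j^-\setminus S_j|/|S_j^-|$, with $0/0=0$. Condition on $\mathcal G_{j-1}$ and on the unordered collection of values of $S_{j-1}$. This determines $K_j$ and $\mathcal E_j$, while $S_j^-$ is a uniformly random subset of $S_{j-1}$ of known size. The conditional mean of $\delta_j$ is thus at most $\phi(K_j)$, and (8) yields

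$$\mathbb E\{\delta_j\mathbf 1_{\mathcal E_j}\}\le4\eta_j. \tag{9}$$

Similarly, for $i\le j$, condition on $\mathcal H_i$ and on the unordered collection of values of $S_i^-$. This determines $K_j$, $|U_j|$ and $|S_i^-\cap U_j|$. The conditional mean of $|(S_i^-\setminus S_i)\cap U_j|$ is $\delta_i|S_i^-\cap U_j|\le\delta_i|U_j|$. The sets $S_i^-\setminus S_i$ with $i\le j$ cover $U_j\setminus S_j$. Consequently,

$$\mathbb E\Big\{\frac{|U_j\setminus S_j|}{|U_j|}\mathbf 1_{\mathcal E_1\cap\dots\cap\mathcal E_j}\Big\}\le\sum_{i=1}^j4\eta_i\le8\eta_j. \tag{10}$$

If $\mathcal B$ holds and $j$ is the first index with $|S_j|<|U_j|/2$, then $\mathcal E_1,\dots,\mathcal E_j$ hold. By (10) and Markov's inequality, this has probability at most $16\eta_j$. Together with (7), it follows that $S_r\ne\emptyset$ and $\xi'\in K_r$ with probability at least $1-C2^{-k}$.

This last event is determined by $\mathcal G_r$. On it, a user in $S_r$ has the smallest value in $K_r$ with positive conditional probability, and must then be selected. It also has the largest value in $K_r$ with positive conditional probability, and must then be rejected. A zero-error protocol therefore cannot have stopped, which proves (5).

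*Sufficient Condition -* The first part is the usual square-root recursion of interpolation search [6], [7]. The controller maintains an interval with $u$ users, of whom $s$ remain to be selected. Their values are conditionally i.i.d. uniform on this interval. The task is finished when $m=\min(s,u-s)$ is zero.

Place a threshold at relative position $s/u$, and suppose that $a$ of the $u$ values fall below it. Keep the lower part if $a\ge s$, and the upper part otherwise. The new value of $m$ is at most $|a-s|$, whose conditional mean is at most $\sqrt{s(u-s)/u}\le\sqrt m$. By Jensen's inequality, after $\lceil\log L\rceil$ rounds,

$$\mathbb E\{m\}\le t^{1/L}\le q. \tag{11}$$

If $m>0$, rescale the interval to $[0,u]$, and reflect it if necessary so that $s=m$. Let $\zeta<\zeta'$ be its $s$th and $(s+1)$th smallest values. The conditional mean of $\zeta'$ is at most $m+1$.

In stage $i=1,2,\dots$, run a $q$-ary search over the multiples of $q^{-i}$ in $(0,q^i)$, looking for a point with exactly $s$ values below it. The stage takes at most $2i$ rounds. It succeeds if $\zeta'<q^i$ and $\zeta'-\zeta>q^{-i}$. By Markov's inequality, (11) and the spacing bound in (2), it fails with probability at most $(q+2)q^{-i}\le2^{2-i}$. Hence, the total duration satisfies

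$$T\le\lceil\log L\rceil+T',\qquad T'\ge0,\qquad\mathbb E\{T'\}\le C. \tag{12}$$

∎

### B. Arbitrary quantizers

With arbitrary quantizers, the controller's knowledge of a value is no longer an interval. The following converse applies to every protocol, including those that make errors.

**Theorem 2** *Suppose that $r=\lfloor\log L-\log\log L\rfloor-3\ge1$. Then every protocol with $r$ rounds outputs the correct set with probability at most $Cq^{-r/2}$.*

**Proof -** Let $\mathcal F_j$ denote the messages of the first $j$ rounds. The inputs that produce these messages form a product set $\prod_iA_{i,j}$. We call $A_{i,j}$ the *cell* of user $i$. Given $\mathcal F_j$, the values are independent and uniform on their cells. Define

$$p_{i,j}(\theta)=\frac{|A_{i,j}\cap[0,\theta]|}{|A_{i,j}|},\qquad V_j(\theta)=\sum_{i=1}^np_{i,j}(\theta)\big(1-p_{i,j}(\theta)\big). \tag{13}$$

Thus $V_j(\theta)$ is the conditional variance of $N(\theta)$, and it is continuous in $\theta$. Put $I=[t/2,3t/2]$.

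A successful protocol must make $V_r$ small between $\xi$ and $\xi'$. Lemmas 3 and 4 bound the measure of the set where $V_j$ is small. Lemma 5 shows that this set is unlikely to meet $[\xi,\xi')$.

**Lemma 3** *For every $j$, $\ \mathbb E\{\sum_{i=1}^n|A_{i,j}|^{-1}\}\le q^j$.*

**Proof -** Fix the values of all users except $i$. The first $j$ rounds are then determined by the $j$ messages of user $i$, so at most $q^j$ transcripts can occur. The values of $Y_i$ that produce a given transcript are exactly its cell for that transcript. Each cell of positive measure contributes $1/n$ to $\mathbb E\{|A_{i,j}|^{-1}\}$. Summing over $i$ proves the lemma. ∎

A related bound on quantization accuracy by codebook size, applied to all users at once, appears in [9, Lemma 4].

**Lemma 4** *For $v\ge20\log t$,*

$$\int_I\mathbb E\{e^{-V_j(\theta)/v}\}\,d\theta\le250\,vq^j. \tag{14}$$

**Proof -** Let $B_v=\{\theta\in I:V_j(\theta)\le v\}$. We first show that

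$$\mathbb E\{|B_v|\}\le96\,vq^j. \tag{15}$$

Cut $I$ into consecutive blocks of length $2v$, discarding a shorter remainder. Let $\mathcal D$ be the event that each block contains at least $4v/3$ values. The Chernoff bound gives $\Pr\{\mathcal D^C\}\le te^{-v/9}\le t^{-2}$. An interval $J\subseteq I$ with $|J|\ge16v$ contains whole blocks of total length at least $3|J|/4$. On $\mathcal D$, it therefore satisfies $N(J)\ge|J|/2$.

If $B_v$ is nonempty, let $\theta_0$ be its least point, and let $\theta_k$ be its least point not below $\theta_{k-1}+16v$. Let $\theta_R$ be the last point obtained. If $B_v$ is empty, put $R=0$. In either case,

$$R\le t,\qquad |B_v|\le16v(R+1).$$

For $J_k=(\theta_{k-1},\theta_k]$, write $\pi_{ik}=\Pr\{Y_i\in J_k\mid\mathcal F_j\}$. We have

$$\sum_i\pi_{ik}(1-\pi_{ik})={\rm Var}\{N(J_k)\mid\mathcal F_j\}\le2V_j(\theta_{k-1})+2V_j(\theta_k)\le4v. \tag{16}$$

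It follows that

$$\begin{aligned}
\sum_i\frac1{|A_{i,j}|}
&\overset{(a)}\ge\sum_{k=1}^R\sum_i\frac{\pi_{ik}^2}{|J_k|}
\overset{(b)}\ge\sum_{k=1}^R\frac{\mathbb E\{N(J_k)\mid\mathcal F_j\}-4v}{|J_k|}\\
&\overset{(c)}\ge\frac R4-\frac R2\Pr\{\mathcal D^C\mid\mathcal F_j\}.
\end{aligned} \tag{17}$$

Here $(a)$ uses $\sum_k\pi_{ik}\le1$ and $\pi_{ik}\le|J_k|/|A_{i,j}|$, $(b)$ uses (16), and $(c)$ uses $|J_k|\ge16v$ and the property of $\mathcal D$. Taking expectations and applying Lemma 3 gives $\mathbb E\{R\}\le4q^j+1$, which implies (15).

Finally, $e^{-V_j(\theta)/v}\le\sum_{k\ge1}e^{1-k}\mathbf 1\{\theta\in B_{kv}\}$ on $I$, and $96\sum_{k\ge1}ke^{1-k}<250$. ∎

**Lemma 5** *For $j\ge1$, $u>0$ and $v\ge20\log t$,*

$$\int_I\Pr\{N(\theta)=t,\ V_{j-1}(\theta)>u,\ V_j(\theta)\le v\}\,d\theta\le\frac{700\,vq^j}{\sqrt u}. \tag{18}$$

**Proof -** Fix $\theta$ and a transcript $\mathcal F_{j-1}$ with $V_{j-1}(\theta)>u$. The round-$j$ quantizers are now fixed. Hence, the $i$th summand $W_i\in[0,1/4]$ of $V_j(\theta)$ is a function of $Y_i$ alone.

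Reweight the conditional distribution by $e^{-V_j(\theta)/v}=\prod_ie^{-W_i/v}$, and denote the normalized measure by $\widetilde\Pr$. Under it the users remain independent, and each density is at least $e^{-1/(4v)}$ times the original one. The variance of $N(\theta)$ under $\widetilde\Pr$ is therefore at least $e^{-1/(2v)}V_{j-1}(\theta)\ge u/2$. By Lemma 1,

$$\begin{aligned}
\Pr\{N(\theta)=t,\ V_j(\theta)\le v\mid\mathcal F_{j-1}\}
&\le e\,\mathbb E\{e^{-V_j(\theta)/v}\mid\mathcal F_{j-1}\}\,\widetilde\Pr\{N(\theta)=t\}\\
&\le\frac e{\sqrt u}\,\mathbb E\{e^{-V_j(\theta)/v}\mid\mathcal F_{j-1}\}.
\end{aligned} \tag{19}$$

Averaging over $\mathcal F_{j-1}$, integrating over $\theta$ and applying Lemma 4 proves (18). ∎

To complete the proof of Theorem 2, set

$$v_j=q^{-4r}\,t^{2^{-j}},\qquad 0\le j\le r. \tag{20}$$

On $I$, we have $V_0(\theta)=\theta(1-\theta/n)\ge t/8>v_0$. Since $\log t=bL$, $2^{-r}L\ge8\log L$ and $r\le\log L$,

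$$\log v_r\ge4b\log L\ge\log(20\,bL).$$

Thus every $v_j$ is at least $20\log t$. Moreover, $v_j/\sqrt{v_{j-1}}=q^{-2r}$. Considering the first $j$ with $V_j(\theta)\le v_j$ and applying Lemma 5, we obtain

$$\int_I\Pr\{N(\theta)=t,\ V_r(\theta)\le v_r\}\,d\theta\le\sum_{j=1}^r700\,q^{j-2r}\le1400\,q^{-r}. \tag{21}$$

Let $\mathcal C$ be the event that the output is correct. If $\mathcal C$ holds and $N(\theta)=t$, the output equals $\{i:Y_i\le\theta\}$. Given $\mathcal F_r$, the output is fixed, so this has probability at most

$$\prod_i\max\{p_{i,r}(\theta),1-p_{i,r}(\theta)\}\le e^{-V_r(\theta)}.$$

Combining this bound with (21) gives

$$\mathbb E\big\{|[\xi,\xi')\cap I|\,\mathbf 1_{\mathcal C}\big\}\le1400\,q^{-r}+te^{-v_r}\le Cq^{-r}, \tag{22}$$

where we used $te^{-v_r}\le1/t\le q^{-r}$.

By (2), $[\xi,\xi')\subseteq I$ except with probability $C/t$, and $\xi'-\xi>q^{-r/2}$ except with probability $q^{-r/2}$. Markov's inequality applied to (22) now gives $\Pr\{\mathcal C\}\le Cq^{-r/2}$. ∎

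The next theorem shows that at most six additional rounds raise the success probability to nearly one.

**Theorem 3** *There is an absolute constant $L_0$ such that the following holds for $L\ge L_0$ and $r=\lceil\log L-\log\log L\rceil$. Some protocol with $r+2$ rounds, in which all users apply the same quantizer in each round, either outputs the correct set or declares failure. Its failure probability is at most $C/\log L$.*

**Proof -** Define

$$h_j=r^2t^{2^{-j}}\quad(1\le j\le r+1),\qquad w=4h_{r+1},\qquad d_j(y)=\lfloor q^jy/w\rfloor\bmod q. \tag{23}$$

Then $h_{j+1}=r\sqrt{h_j}$, and $d_j(y)$ is the $j$th base-$q$ digit of the fractional part of $y/w$. Since $t\ge2^L$, we can choose $L_0$ so that $r\ge\frac34\log L\ge2$, $t\ge256$ and $4h_1\le t/2$.

The protocol is as follows:

1. Set $\theta_1=t$.

2. In round $j=1,\dots,r$, announce the window $J_j=[\theta_j-3h_j,\theta_j+3h_j]$. A user with value $y$ sends
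$$Q_j(y)=\begin{cases}q-1,&y\text{ is to the left of }J_j,\\ d_j(y),&y\in J_j,\\ 0,&y\text{ is to the right of }J_j.\end{cases} \tag{24}$$
Let $c_j$ be the number of messages that are at least $q/2$. Set $\theta_{j+1}=\theta_j+t-c_j$.

3. Use two threshold rounds to learn which users lie to the left of, inside, and to the right of
$$F=[\theta_{r+1}-h_{r+1},\ \theta_{r+1}+h_{r+1}].$$
Declare failure unless $F\subseteq J_j$ for all $j\le r$.

4. For each user in $F$, recover the index $\lfloor q^ry/w\rfloor$ from its first $r$ messages.

5. Form an ordered list of groups: the users to the left of $F$, the users in $F$ grouped by increasing index, and the users to the right of $F$. If an initial sequence of groups contains exactly $t$ users, output these users. Otherwise, declare failure.

In step 4, each user in $F$ has sent $d_1(y),\dots,d_r(y)$. These digits give its index modulo $q^r$. Since $|F|=w/2$, the index ranges over at most $q^r/2+1\le q^r$ consecutive integers, and is therefore determined. The groups in step 5 are correctly ordered, so every output is correct.

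It remains to bound the failure probability. Let $D_j=\{y:d_j(y)\ge q/2\}$. This deterministic set has period $wq^{1-j}$ and occupies the upper half of each period. Hence, for every interval $J$,

$$\Big||J\cap D_j|-\frac{|J|}2\Big|\le\frac{wq^{1-j}}4=h_{r+1}q^{1-j}\le\frac{h_{j+1}}2. \tag{25}$$

For $j\ge2$, the last inequality follows from $q\ge2$. For $j=1$, it follows from $h_{r+1}\le h_3=h_2t^{-1/8}$.

Let $\mathcal A$ be the event that $|\xi-t|\le h_1$, that $\xi'-\xi>wq^{-r}$, and that

$$Z(\mathbb R,4h_j)\le\frac{h_{j+1}}4,\qquad Z(D_j,4h_j)\le\frac{h_{j+1}}4\qquad(1\le j\le r). \tag{26}$$

We have $2^{-r-1}\log t\le\frac b2\log L\le\frac23rb$, so that $wq^{-r}\le4r^2q^{-r/3}$. By (2) and Lemma 2,

$$\Pr\{\mathcal A^C\}\le\frac2{r^4}+4r^2q^{-r/3}+Cr\Big(\frac1t+\frac1{r^2}\Big)\le\frac C{\log L}. \tag{27}$$

We claim that on $\mathcal A$,

$$|\theta_j-\xi|\le h_j\qquad(1\le j\le r+1). \tag{28}$$

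This holds for $j=1$. Suppose that it holds for some $j\le r$, and write $a=\theta_j-3h_j$. Then $a\le\xi$ and $J_j\subseteq[\xi-4h_j,\xi+4h_j]$. By (24),

$$\begin{aligned}
c_j&=t-N([a,\xi])+N(J_j\cap D_j)\\
&=t-(\xi-a)+3h_j+\Delta_j\\
&=t+\theta_j-\xi+\Delta_j,
\end{aligned} \tag{29}$$

where $|\Delta_j|\le h_{j+1}$ by (25) and (26). The bounds in (26) are uniform over intervals, so they apply although $J_j$ depends on the data. Thus $\theta_{j+1}=\xi-\Delta_j$, which proves (28).

By (28), $\xi\in F\subseteq[\xi-2h_{r+1},\xi+2h_{r+1}]\subseteq J_j$ for every $j\le r$, so step 3 does not fail. Since $\xi'-\xi>wq^{-r}$, the user with value $\xi'$ belongs to a later group than the user with value $\xi$. Hence step 5 does not fail either, and (27) completes the proof. ∎

**Theorem 4** *For all $n$, $t$ and $b$,*

$$\mathcal T_{\rm Opt}=\log L-\log\log L+O(1),\qquad \mathcal T_{\rm Th}-\mathcal T_{\rm Opt}=\log\log L+O(1). \tag{30}$$

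**Proof -** For bounded $L$, all the terms are bounded, by Theorem 1. Assume that $L$ is large.

*Necessary Condition -* A zero-error protocol that stops within $r$ rounds has output the correct set by then. With $r$ as in Theorem 2, its expected duration is at least $r(1-Cq^{-r/2})\ge r-O(1)$.

*Sufficient Condition -* Run the protocol of Theorem 3. If it declares failure, discard all messages and run the threshold protocol of Theorem 1 on the same values. By (12), the expected duration is at most

$$r+2+\frac C{\log L}\lceil\log L\rceil+\mathbb E\{T'\}=r+O(1).$$

This bound uses the unconditional mean of $T'$, so it needs no independence between $T'$ and the failure event. The second identity in (30) follows from Theorem 1. ∎

*Remark 1 -* For $b=1$, the quantizer (24) asks all users whether their value lies in one common set. Consequently, the optimality of thresholds proved in [2] for $t=1$ fails in the same model whenever $\min(t,n-t)$ exceeds an absolute constant.

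*Remark 2 -* Sending a residue and resolving it later with side information is the familiar binning method of source coding [10]. In (24), the residue shares its bits with the search that produces the side information. The digits are balanced, so they perturb $c_j$ only on the scale $\sqrt{h_j}$ of the sampling noise already present. This provides $q^r$ distinguishable positions in the final window, matching the factor $q^j$ in Lemma 4.

*Remark 3 -* The results do not determine the additive constants, or the smallest $t$ at which thresholds cease to be optimal.

## IV. CONCLUSION

We have determined, up to an additive constant, the expected number of feedback rounds needed to select the best $t$ of $n$ users with $b$ bits per user per round. Threshold protocols need $\log L+O(1)$ rounds, whether the thresholds are common or individual. The optimum over all protocols is $\log L-\log\log L+O(1)$, and a common quantizer with a periodic central window attains it. A constant number of rounds below this optimum, the success probability of every protocol tends to zero as $L$ grows.

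## APPENDIX

*Proof of Lemma 1 -* For $|s|\le\pi$, a Bernoulli variable with mean $p$ satisfies

$$|1-p+pe^{is}|\le e^{-p(1-p)(1-\cos s)}\le e^{-2p(1-p)s^2/\pi^2}.$$

By Fourier inversion, each point probability of the sum is at most

$$\frac1{2\pi}\int_{\mathbb R}e^{-2\sigma^2s^2/\pi^2}\,ds=\sqrt{\frac\pi{8\sigma^2}}\le\frac1{\sqrt{2\sigma^2}}.$$

∎

*Proof of Lemma 2 -* By (2), the event $\mathcal A_0=\{|\xi-t|\le t/2\}$ fails with probability at most $8/t$. On $\mathcal A_0$, we have $[\xi-h,\xi+h]\subseteq[0,n]$.

Given $\xi$, the $t-1$ smaller values are i.i.d. uniform on $[0,\xi]$, and the $n-t$ larger values are i.i.d. uniform on $[\xi,n]$. Their mean densities are $\rho_-=(t-1)/\xi$ and $\rho_+=(n-t)/(n-\xi)$. On $\mathcal A_0$,

$$\rho_\pm\le2,\qquad|\rho_\pm-1|\le\frac{2(|\xi-t|+1)}t. \tag{31}$$

Define

$$Z_+=\sup_{0\le x\le h}\Big|N\big(D\cap(\xi,\xi+x]\big)-\rho_+\big|D\cap(\xi,\xi+x]\big|\Big|,$$

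and define $Z_-$ in the same way on the left of $\xi$.

The Dvoretzky–Kiefer–Wolfowitz inequality, with the constant of [11], states that the empirical distribution function $G_\nu$ of $\nu$ i.i.d. samples from $G$ satisfies $\Pr\{\sup|G_\nu-G|>x\}\le2e^{-2\nu x^2}$. Integration gives $\mathbb E\{\nu^2\sup|G_\nu-G|^2\}\le\nu$.

Apply this conditionally on $\xi$ and on the number $\nu$ of values in $D\cap(\xi,\xi+h]$. Given $\xi$, the variable $\nu$ is binomial, with mean at most $2h$ on $\mathcal A_0$. Hence, on $\mathcal A_0$,

$$\mathbb E\{Z_+^2\mid\xi\}\le2\,\mathbb E\{\nu\mid\xi\}+2\,{\rm Var}\{\nu\mid\xi\}\le8h.$$

The same bound holds for $Z_-$. Accounting for the point $\xi$ itself,

$$Z(D,h)\le1+2Z_++2Z_-+h|\rho_+-1|+h|\rho_--1|.$$

By (2) and (31),

$$\mathbb E\{Z(D,h)^2\mathbf 1_{\mathcal A_0}\}\le C\Big(1+h+\frac{h^2}t\Big)\le Ch.$$

Markov's inequality gives (3). ∎
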